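\documentclass[fleqn,12pt,twoside]{article}
\usepackage{amsmath,amssymb}

\title{Non-Convergence of the $SU(3)$ Chiral Expansion\\
--- Static Baryons to All Loop Orders ---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The octet baryon masses are studied to all loop orders in the static $SU(3)$ meson-baryon theory with a dipole cutoff. The $L$-loop term is shown to be singular at complex meson masses of order $1/L$. It follows that, for almost every coupling in a range containing the physical one, neither the masses nor the $\sigma$ terms are given by a convergent chiral series near the chiral limit. With an explicit decuplet, singularities occur at positions independent of the regulator.
\end{abstract}

\section{Introduction}

Chiral perturbation theory (ChPT) expresses hadronic observables as series in powers and logarithms of the light quark masses \cite{GL,JM}. For the baryon octet the known terms of these series decrease very slowly \cite{BM}. Donoghue, Holstein and Borasoy traced this behavior to the short distance part of the meson loops and removed that part with a dipole cutoff $\Lambda$ of 300--600 MeV \cite{DHB}, see also \cite{YLT}. The one-loop corrections then become small. Borasoy's status report \cite{Bo} describes this improvement and leaves the convergence of the chiral expansion undecided.

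Later work has added further orders. The octet masses are known covariantly at fourth order \cite{Ren}, and the expansion of the one-loop functions has been examined closely \cite{LHG}. For two flavors there are two-loop results \cite{MB,Sch,two} and a resummation of a chain of graphs \cite{DGS}. On the series as a whole the indications conflict. Non-zero radii of convergence are found in sigma model and quark model approximations \cite{models}, whereas Zhitnitsky has given general heuristic arguments that effective Lagrangians are only asymptotic series \cite{Zh}. We know of no proof in either direction for a baryon mass with all meson loop orders included.

Here we decide the question for a static baryon with the leading one-meson vertex and a cutoff. This is the $SU(3)$ form of the Chew--Low theory \cite{CL}, and its one-loop approximation is the mass formula of \cite{DHB,Bo}. The chiral expansion turns out not to converge to the masses, because intermediate states with many mesons produce singularities which accumulate at the chiral limit. The resulting bound at each loop order also holds, for generic axial couplings, when the non-linear chiral vertices are kept.

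The theory is defined in Section~2 and the results are stated in Section~3. In Section~4 we locate the singularities. Sections~5 and 6 show that their effect survives the sum over loops.

\section{Effective Hamiltonian}

We take $m_u=m_d$ and approach the chiral limit along the ray of quark masses $x^2(\hat m,m_s)$, with $0<\hat m<m_s$. The meson masses are $m_a=x\mu_a$, where
\begin{equation}
\mu_\pi^2=2B_0\hat m,\qquad \mu_K^2=B_0(\hat m+m_s),\qquad
\mu_\eta^2=\tfrac23B_0(\hat m+2m_s).
\end{equation}
Thus $\mu_\pi<\mu_K<\mu_\eta$, and the physical point is $x=1$.

A baryon at rest at the origin couples to the mesons through $\sum_\alpha X_\alpha\,\partial_i\phi^a(0)$, with $\alpha=(i,a)$. On the octet
\begin{equation}
X_\alpha=\frac1f\,\sigma_iT^a,\qquad (T^a)_{bc}=D\,d_{abc}-iF\,f_{abc}.
\end{equation}
We assume $D(D^2-F^2)(D^2-9F^2)\neq0$, as is the case for $D=0.80$, $F=0.46$. Only $p$ waves interact. Dropping the common baryon mass, the Hamiltonian is
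\begin{align}
H&=H_f+\Delta\,\Pi+gV+g^2\delta , \label{H}\\
H_f&=\sum_\alpha\int_0^\infty\! dk\;\omega_a\,a_\alpha^\dagger a_\alpha ,\qquad
V=\sum_\alpha X_\alpha\int_0^\infty\! dk\;v_a\,(a_\alpha+a_\alpha^\dagger), \nonumber\\
\omega_a&=\sqrt{k^2+m_a^2},\qquad v_a^2=\frac{k^4R(k^2)}{12\pi^2\omega_a}. \nonumber
\end{align}
The parameter $g$ counts loops and has the physical value $1$. The Hermitian baryon matrix $\delta$ is any polynomial in the quark masses which vanishes in the chiral limit and conserves spin, isospin and hypercharge. It accommodates the counterterms $b_0,b_D,b_F$. The regulator satisfies $R(0)=1$ and $0\le R\le1$ for real $k$. It acts on the three-momentum, so that $H$ is self-adjoint for real $g$.

Two versions of the theory are considered.
\begin{itemize}
\item[(I)] Only the octet is present, $\Pi=0$, and $R=[\Lambda^2/(\Lambda^2+k^2)]^p$ with an integer $p\ge2$.
\item[(II)] The spin-3/2 decuplet is added, with projector $\Pi$ and splitting $\Delta>0$. The $X_\alpha$ then also contain an $SU(3)$ symmetric octet-decuplet coupling, assumed non-zero, and an arbitrary $SU(3)$ symmetric decuplet coupling. The regulator is any function which is holomorphic near $k^2=0$, and holomorphic and $O(|k|^{-4})$ in a sector around the positive axis. Dipoles and Gaussians are examples.
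\end{itemize}

Let $C=\|\sum_\alpha X_\alpha^2\|$. If $H_{\cal K}$ and $V_{\cal K}$ are the parts of $H_f$ and $V$ with momenta in a set ${\cal K}$, the Schwarz inequality gives
\begin{equation}\label{form}
|\langle\psi|V_{\cal K}|\psi\rangle|\le2b_{\cal K}\|\psi\|\,\|H_{\cal K}^{1/2}\psi\|,\qquad
b_{\cal K}^2=\frac{C}{12\pi^2}\int_{\cal K}dk\,k^2R .
\end{equation}
Hence $H$ is defined by its quadratic form for all complex $g$, and analytic perturbation theory applies to its isolated eigenvalues \cite{Ka}.

The sum over all loops will be controlled for $0\le g<g_*$, where
\begin{equation}\label{gstar}
\frac1{g_*^2}=\frac{C}{12\pi^2}\int_0^\infty dk\,\Big(k+\frac{k^2}{\Delta}\Big)R(k^2)
\end{equation}
and the term $k^2/\Delta$ is omitted in case (I). In that case $C=(5D^2+9F^2)/f^2$, so that
\begin{equation}
\frac1{g_*^2}=\frac{(5D^2+9F^2)\,\Lambda^2}{24\pi^2(p-1)f^2}.
\end{equation}
For $p=2$, $f=92.4$ MeV and the above values of $D$ and $F$, one has $g_*>1$ whenever $\Lambda<629$ MeV. This covers all the cutoffs advocated in \cite{DHB,Bo}.

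\section{Baryon masses and $\boldsymbol\sigma$ terms}

For $0\le g<g_*$ and small $x$, the sixteen lowest states of $H$ form the multiplets $B=N,\Lambda,\Sigma,\Xi$ (Section~5). Their energies $M_B$ are even in $g$. The $L$-loop terms $E_L$ and the $\sigma$ terms are defined by
\begin{equation}
M_B(x,g)=\sum_{L\ge1}g^{2L}E_L(x),\qquad
\sigma_{\pi B}=\hat m\frac{\partial M_B}{\partial\hat m},\qquad
\sigma_{sB}=m_s\frac{\partial M_B}{\partial m_s},
\end{equation}
where the first equation is the Taylor expansion at $g=0$. In case (I) with $p=2$,
\begin{equation}
E_1=\langle B|\delta|B\rangle-\frac1{24\pi}\sum_\alpha\langle B|X_\alpha^2|B\rangle\,
\Lambda^4\frac{2m_a+\Lambda}{2(m_a+\Lambda)^2}.
\end{equation}
This is the result of \cite{DHB,Bo}, since the four-dimensional dipole used there and the three-dimensional one give the same one-loop mass. Its chiral expansion converges for $m_\eta<\Lambda$. At higher orders the domain of convergence shrinks.

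\medskip\noindent
{\bf Theorem 1.} {\it Define
\begin{equation}\label{xL}
\begin{aligned}
&\text{\rm(I)}& x_L&=\frac{\Lambda}{\sqrt{(L-1)^2\mu_\eta^2-\mu_\pi^2}},&\theta_*&=\frac{3\pi}2,\\
&\text{\rm(II)}& x_L&=\frac{\Delta}{(L-1)\mu_\eta+\mu_\pi},&\theta_*&=\pi .
\end{aligned}
\end{equation}
Let $L\ge3$ in case {\rm(I)}, and let $L$ be sufficiently large in case {\rm(II)}. For each octet baryon, $E_L$ continues analytically along the arc $x=x_Le^{i\theta}$, $0\le\theta<\theta_*$, and is singular at its end. In case {\rm(I)} the same holds for the $L$-loop terms of $\sigma_{\pi B}$ and $\sigma_{sB}$.}
\medskip

By a chiral series we mean a series
\begin{equation}\label{series}
\sum_{N\ge0}x^NP_N(\ln x)
\end{equation}
with polynomials $P_N$ of degree at most $N$. Convergence is understood pointwise and order by order in $N$. Theorem~1 alone does not exclude such a representation of $M_B$, because at fixed $g$ all loop orders contribute to each $P_N$ and might cancel. Our main result shows that such a cancellation is exceptional.

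\medskip\noindent
{\bf Theorem 2.} {\it There is a set ${\cal N}$ of logarithmic capacity zero such that, for every $g\in(0,g_*)\setminus{\cal N}$, none of the four masses $M_B(x,g)$ is the sum of a convergent chiral series on any interval $0<x<x_0$. In case {\rm(I)} the same holds for each $\sigma_{\pi B}$ and $\sigma_{sB}$.}
\medskip

A set of capacity zero has Lebesgue measure zero, and even Hausdorff dimension zero.

The link between convergence and singularities is the following estimate. Suppose that (\ref{series}) converges on an interval. By Baire's theorem its terms are uniformly bounded on some subinterval $[x',x'']$. Bernstein's bound on the growth of a polynomial away from an interval then gives, for all complex $z$ and $x=e^z$,
\begin{equation}\label{baire}
|x^NP_N(z)|\le c_1\,(|x|/x')^N\,[c_2(1+|z|)]^{\deg P_N}.
\end{equation}
At a fixed loop order the degrees are bounded, so the sum is holomorphic for $0<|x|<x'$ on every sheet. By Theorem~1, the chiral expansion of $E_L$ therefore cannot converge to $E_L$ on an interval $(0,x_0)$ with $x_0>x_L$. Table~\ref{tab} shows that the physical point is outside this range from three loops on.

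\begin{table}[htb]
\centering
\caption{The bound $x_L$ of Eq.~(\ref{xL}) in case (I), for $\mu_\pi=138$ MeV and $\mu_\eta=566$ MeV. The physical point is $x=1$.}
\label{tab}
\medskip
\begin{tabular}{cccc}
\hline
$L$ & $\Lambda=300$ MeV & $\Lambda=400$ MeV & $\Lambda=600$ MeV\\
\hline
3 & 0.27 & 0.36 & 0.53\\
4 & 0.18 & 0.24 & 0.35\\
5 & 0.13 & 0.18 & 0.27\\
\hline
\end{tabular}
\end{table}

The non-linear vertices required by chiral symmetry do not in general remove this bound. Keep all vertices of the leading order mesonic and static baryonic Lagrangians. Regularize them in any way which is independent of the couplings and leaves the graphs of (\ref{H}) unchanged, and multiply all axial couplings by a factor $\lambda$. Every axial vertex carries at least one factor $1/f$. The coefficient of $f^{-2L}$ in the mass is thus a polynomial of degree $2L$ in $\lambda$, and its leading coefficient is $E_L$ with $\delta=0$. If its expansion converged to it beyond $x_L$ for $2L+1$ values of $\lambda$, Lagrange interpolation would give the same for $E_L$. So the bound holds in the non-linear theory for all but at most $2L$ values of $\lambda$.

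\section{Multi-meson thresholds}

In this section we prove Theorem~1. We set $n=L-1$.

\subsection{Structure of the loop integrals}

The state $|B\rangle$ is the only state without mesons that has its spin, isospin and hypercharge quantum numbers. Non-degenerate perturbation theory therefore applies. It expresses $E_L$ as a finite sum of integrals over $l\le L$ meson energies $\omega_i\ge m_{a_i}$, with coefficients polynomial in $\delta$ and with weights
\begin{equation}
\rho_a(\omega)\,d\omega=v_a^2\,dk=\frac{1}{12\pi^2}\,(\omega^2-m_a^2)^{3/2}R(\omega^2-m_a^2)\,d\omega .
\end{equation}
Each integrand is a product of factors $1/\omega_S$ or $1/(\omega_S+\Delta)$. Here $\omega_S=\sum_{i\in S}\omega_i$, and $S$ is the non-empty set of mesons in an intermediate state. Every meson belongs to some $S$, and $\rho_a=O(1/|\omega|)$. At large energies the weighted integrands are thus $O(\prod_i|\omega_i|^{-1-1/L})$, also on the rotated contours used below, and all integrals converge absolutely.

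A denominator with $|S|=L$ occurs only if all $L$ mesons are emitted before any is absorbed, and then it occurs once. These terms add up to
\begin{equation}\label{max}
-\frac1{L!}\sum_{\alpha_1,\dots,\alpha_L}\int\prod_{i=1}^Ld\omega_i\,\rho_{a_i}(\omega_i)\;
\langle{\cal A}|\frac1{\omega_1+\dots+\omega_L+\Delta\Pi}|{\cal A}\rangle ,
\end{equation}
with the tree amplitude
\begin{equation}\label{amp}
|{\cal A}\rangle=\sum_{\rm permutations}X_{\alpha_L}\frac1{\omega_1+\dots+\omega_{n}+\Delta\Pi}\cdots
X_{\alpha_2}\frac1{\omega_1+\Delta\Pi}X_{\alpha_1}|B\rangle .
\end{equation}
For complex energies the bra is continued analytically.

The singular parts will take the form
\begin{equation}\label{J}
J(\zeta)=\int_0^{t_0}dt\,\frac{t^{\beta-1}G(\zeta,t)}{(\zeta+t)^q},\qquad {\rm Re}\,\zeta>0,
\end{equation}
where $\beta>0$, $q\ge1$ is an integer, $G$ is holomorphic near $(0,0)$, and $t_0$ is small. This function has no holomorphic extension to $\zeta=0$ in either of two situations.

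(a) $G(0,0)\neq0$. For $j>\beta-q$ the substitution $t=\zeta t'$ shows that $\zeta^{q+j-\beta}J^{(j)}(\zeta)$ tends to a non-zero multiple of $G(0,0)$ as $\zeta\downarrow0$. So $J^{(j)}$ is unbounded.

(b) $q=1$ and $G(\zeta,-\zeta)\not\equiv0$. The difference $G(\zeta,t)-G(\zeta,-\zeta)$ is divisible by $\zeta+t$. Up to a holomorphic function, $J$ therefore equals $G(\zeta,-\zeta)\int_0^{t_0}t^{\beta-1}dt/(\zeta+t)$, which has a non-zero discontinuity across the negative axis.

\subsection{Dipole cutoff}

In case (I) put $\omega_i=xy_i$. The denominators become the sums $y_S$. Apart from constants and powers of $x$, the weights are
\begin{equation}
\frac{(y^2-\mu_a^2)^{3/2}}{(y^2-\bar y_a^2)^p}\,dy,\quad y\ge\mu_a,\qquad
\bar y_a(x)=\frac{i\Lambda}{x}\sqrt{1-\frac{\mu_a^2x^2}{\Lambda^2}} .
\end{equation}
For $L\ge3$ we have $x_L<\Lambda/\mu_\eta$, so $\bar y_a$ is holomorphic along the arc. It never meets the branch points $\pm\mu_a$. It lies in the upper half-plane for $\theta<\pi/2$, crosses the contour at $\theta=\pi/2$, and lies in the lower half-plane for $\pi/2<\theta<3\pi/2$.

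To pass $\theta=\pi/2$, bend the contours slightly downwards. They stay in ${\rm Re}\,y>0$, so no $y_S$ vanishes. After the crossing, each integration is the sum of the real integral and $2\pi i$ times the residue at $\bar y_a$. A sum $y_S$ containing a residue variable has negative imaginary part, and all other sums are positive. The poles $-\bar y_a$ are in the upper half-plane. This provides the continuation for all $\theta<3\pi/2$.

For $\theta$ close to $3\pi/2$ the $\bar y_a$ are in the left half-plane. We may then turn the remaining contours to $y_i=\mu_{a_i}-is_i$, $s_i\ge0$, without meeting a singularity. At the end of the arc
\begin{equation}
\bar y_a=-\sqrt{n^2\mu_\eta^2+\mu_a^2-\mu_\pi^2}\le-n\mu_\eta ,
\end{equation}
with equality only for pions. The poles $-\bar y_a$ are off the new contours. Any $y_S$ with a residue variable has strictly negative real part, with a single exception: $S$ consists of one pion residue and $n$ integrated $\eta$'s.

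Thus only the corresponding part of (\ref{max}) can be singular. Its critical denominator is $-i(\zeta+\sum_is_i)$, where
\begin{equation}
\zeta=i\,[\,\bar y_\pi(x)+n\mu_\eta\,].
\end{equation}
Since $\bar y_\pi\,d\bar y_\pi/dx=\Lambda^2/x^3\ne0$, the variable $\zeta$ is a local coordinate, and ${\rm Re}\,\zeta>0$ on the last part of the arc. The region $\sum_is_i>t_0$ gives a holomorphic function. In the rest, set $s_i=tu_i$ with $\sum_iu_i=1$ and integrate over the $u_i$. The result has the form (\ref{J}) with $\beta=5n/2$ and $q=p$.

The value $G(0,0)$ comes from letting all $p-1$ derivatives in the residue act on the critical denominator. It is a non-zero multiple of $\sum\|{\cal A}\|^2$. The sum runs over the indices of the pion and the $\eta$'s, and the amplitude is taken at the real energies $-n\mu_\eta$ for the pion and $\mu_\eta$ for each $\eta$. It suffices to find one non-zero term.

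Choose the vertex $X=\sigma_3T^8/f$ for all $\eta$'s, and call the pion vertex $Y$. If the pion is emitted after $j$ of the $\eta$'s, the denominators in (\ref{amp}) multiply to $(-1)^{n-j}j!\,(n-j)!\,\mu_\eta^n$. The $\eta$'s can be ordered in $n!$ ways, so
\begin{equation}\label{ad}
|{\cal A}\rangle=\frac1{\mu_\eta^n}\sum_{j=0}^n(-1)^{n-j}\binom nj X^{n-j}YX^j|B\rangle
=\frac1{(-\mu_\eta)^n}\,{\rm ad}_X^n(Y)|B\rangle ,
\end{equation}
where ${\rm ad}_X(Y)=[X,Y]$. The eigenvalues of $T^8$ are
\begin{equation}
t_N=\frac{3F-D}{2\sqrt3},\qquad t_\Xi=-\frac{3F+D}{2\sqrt3},\qquad t_\Sigma=-t_\Lambda=\frac D{\sqrt3}.
\end{equation}
For the proton and the $\Xi^0$ take $Y=\sigma_1T^3/f$. Up to signs and powers of $f$, the nested commutator has the spin-flip matrix elements $(2t_N)^n(D+F)/2$ and $(2t_\Xi)^n(D-F)/2$. For $\Lambda$ and $\Sigma^0$ take $Y=\sigma_3T^3/f$, which gives the transition element $(2D/\sqrt3)^nD/\sqrt3$. None of these vanishes, and (a) proves that $E_L$ is singular.

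The same representation is valid for nearby values of $\hat m$ and $m_s$, and at the singular point
\begin{equation}
\frac{\partial\zeta}{\partial\hat m}=\frac{iB_0(n^2-3)}{3n\mu_\eta}\ne0,\qquad
\frac{\partial\zeta}{\partial m_s}=\frac{2inB_0}{3\mu_\eta}\ne0 .
\end{equation}
Differentiating with respect to a quark mass therefore gives (\ref{J}) with $q=p+1$ and again $G(0,0)\neq0$. This proves the statement on the $\sigma$ terms.

\subsection{Explicit decuplet}

In case (II) we use the contours $\omega_i=x\mu_{a_i}+s_ie^{i\epsilon}$, $s_i\ge0$, with a small fixed $\epsilon>0$. For large $L$ the modulus $x_L$ is small, so $k^2=se^{i\epsilon}(2x\mu_a+se^{i\epsilon})$ stays in the domain of $R$. For $0\le\theta\le\pi$ neither $2x\mu_a+se^{i\epsilon}$ nor any $\omega_S$ vanishes.

A factor $\omega_S+\Delta$ can vanish only if $\theta=\pi$, $s_i=0$ for $i\in S$, and $\sum_{i\in S}\mu_{a_i}=n\mu_\eta+\mu_\pi$. The last condition forces $|S|=L$. Hence the continuation exists, and its singular part comes from the decuplet term of (\ref{max}). Set
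\begin{equation}
\xi=\Delta+x(n\mu_\eta+\mu_\pi),\qquad \zeta=e^{-i\epsilon}\xi,\qquad s_i=tu_i,\qquad \sum_iu_i=1 .
\end{equation}
We obtain (\ref{J}) with $q=1$ and $\beta=5L/2$.

Let $\xi\ne0$ be small and real. At $t=-\zeta$ the energies $\omega_i=x\mu_{a_i}-\xi u_i$ are real, and they sweep out an open part of the hyperplane $\sum_i\omega_i=-\Delta$. The factors $(2x\mu_{a_i}-\xi u_i)^{3/2}$ have a common phase, and $R$ is real and close to $1$. Up to a constant phase, $G(\zeta,-\zeta)$ is thus a sum of integrals of $\|\Pi{\cal A}\|^2$ with positive weights. By (b), it remains to show that one of the rational functions $\Pi{\cal A}$ does not vanish identically on the hyperplane.

Give each of $n$ $\eta$'s the vertex $X=X_{(3,8)}$ and the energy $h$. Give a pion the vertex $Y$ and the energy $-\Delta-nh$. As $h\to0$, the most singular terms have an octet baryon before the emission of the pion and a decuplet baryon after it. The calculation of (\ref{ad}) gives
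\begin{equation}
\Pi|{\cal A}\rangle=(-h)^{-n}\,{\rm ad}_{X'}^n(\Pi Y)|B\rangle+O(h^{1-n}),
\end{equation}
where $X'$ is $X$ without its octet-decuplet blocks.

With spin up, $|B\rangle$ has the $X'$ eigenvalue $t_B/f\neq0$. On the decuplet, $X'$ is proportional to $J_3$ times the hypercharge. Each $B$ is coupled by pions to a decuplet multiplet, namely $\Delta(1232)$, $\Sigma^*$ or $\Xi^*$, and both $J_3=\pm\frac12$ are reached by suitable $Y$. Their $X'$ eigenvalues are opposite, so at least one differs from $t_B/f$. The nested commutator is then non-zero, which completes the proof of Theorem~1.

\section{Analyticity in the coupling}

Fix $0<g_1<g_*$. In this section we prove the following statement.

\medskip\noindent
{\it There are $\bar x>0$ and a bounded complex domain $\Omega\supset[0,g_1]$, independent of $x$, such that for $0<x<\bar x$ the masses and $\sigma$ terms are holomorphic in $g\in\Omega$ and jointly continuous in $(x,g)$.}
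\medskip

The difficulty is that the gap above the baryons closes with $m_\pi$. For massless bosons at weak coupling, analyticity theorems are known \cite{GH,BDH,HL}. We need uniformity in unequal masses and couplings up to $g_*$, and so we give a proof. It combines the pull-through bound on the boson number \cite{BFS} with Pizzo's method of adding soft modes in shells \cite{Pi}.

Energies are measured in a fixed unit. Let $H_\kappa$ be the Hamiltonian at $x=0$ restricted to the modes $k\ge\kappa$. It is invariant under spin $SU(2)$ and flavor $SU(3)$.

\subsection{A gap at real coupling}

Let $0\le g\le g_1$ and $0<c<1$. Let $E\le0$ be the bottom of the spectrum of $H_\kappa$, and $P$ the spectral projection on $[E,E+c\kappa]$. We may first truncate $v$ at a large momentum: the estimates do not depend on this truncation, and by (\ref{form}) its removal is a norm limit of resolvents.

Commuting $a_\alpha(k)$ through $e^{-tH_\kappa}$ and letting $t\to\infty$ gives
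\begin{equation}
a_\alpha(k)P=-g\,v(k)\int_0^\infty dt\;e^{-t(H_\kappa+k)}X_\alpha\,e^{tH_\kappa}P .
\end{equation}
For a unit vector $\psi=P\psi$ it follows that $\sum_\alpha\|a_\alpha(k)\psi\|^2\le g^2Cv^2/(k-c\kappa)^2$. Its mean meson number is therefore at most
\begin{equation}
\nu=\frac{g_1^2\,C}{12\pi^2(1-c)^2}\int_0^\infty dk\,kR .
\end{equation}
By (\ref{gstar}) we can fix $c$ so small that $\nu<1$ and, in case (II), $(1-\nu)\Delta>g_1^2b^2$. Here $b$ is the constant in (\ref{form}) for all momenta.

The component of $\psi$ without mesons has squared norm at least $1-\nu>0$. The range of $P$ thus embeds, as a representation of $SU(2)\times SU(3)$, into the bare baryon space. If it contained the decuplet, (\ref{form}) would give a state of that multiplet an energy of at least $(1-\nu)\Delta-g_1^2b^2$. This exceeds $E+c\kappa$ for small $\kappa$.

So the range of $P$ is a single spin-1/2 octet. By Schur's lemma it belongs to the eigenvalue $E$, and the gap above $E$ is at least $c\kappa$.

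\subsection{Soft modes at complex coupling}

Let ${\cal D}(\gamma)=\{w:{\rm Re}\,w\le\gamma/4,\ |{\rm Im}\,w|\le\gamma/4\}$. We say that $H_\kappa$ has the property ${\cal P}(\gamma,K)$ if, for $g\in\Omega$, it has an isolated eigenvalue $E(g)$, holomorphic in $g$, whose spectral subspace is one spin-1/2 octet, and
\begin{equation}
\|(H_\kappa-E-w)^{-1}\|\le K/|w|\qquad\text{for }0\ne w\in{\cal D}(\gamma).
\end{equation}

Two observations are needed. The first is the elementary inequality
\begin{equation}\label{three}
r+|w|\le3|w-r|\qquad\text{for } w\in{\cal D}(2\gamma),\quad r\in\{0\}\cup[\gamma,\infty).
\end{equation}
For the second, suppose that an $SU(2)\times SU(3)$ invariant perturbation is switched on continuously, starting from a single octet at $E$. Suppose also that the resolvent at $E+w$ stays bounded by $K/|w|$ for $w\in{\cal D}(2\gamma)$ with $|w|\ge\gamma/8$. Then the perturbed operator has the property ${\cal P}(\gamma,2K)$.

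Indeed, the spectral projection for the circle $|w|=\gamma/8$ keeps its representation. By Schur's lemma it belongs to one eigenvalue $E'$, at which the resolvent has a simple pole. The product of $E+w-E'$ and the resolvent is bounded by $2K$ for $|w|\ge\gamma/8$, and inside the circle by the maximum principle.

We start at a small fixed $\kappa_0$ and a real $g\in[0,g_1]$. Put $\gamma=c\kappa_0$ and $W^2=H_{\kappa_0}-E+|w|$. The gap and (\ref{three}) give $\|W(H_{\kappa_0}-E-w)^{-1}W\|\le3$. Moreover $W^{-1}VW^{-1}$ is uniformly bounded for $|w|\ge\gamma/8$. For a small complex change of $g$, the Neumann series thus bounds the resolvent by $6/|w|$. Hence $H_{\kappa_0}$ has the property ${\cal P}(c\kappa_0,12)$ on a neighborhood $\Omega$ of $[0,g_1]$, which we take inside $|g|<g_1+1$. The neighborhood depends on $\kappa_0$, but the constant $12$ does not.

Now assume ${\cal P}(\gamma,K)$ for $H_\kappa$, and add the shell ${\cal K}=[\kappa',\kappa)$. Let $\gamma'\le\min(\kappa',\gamma/2)$, let $w\in{\cal D}(2\gamma')$ with $|w|\ge\gamma'/8$, and put $W^2=H_{\cal K}+|w|$. The spectrum of $H_{\cal K}$ lies in $\{0\}\cup[\kappa',\infty)$. From (\ref{three}) and (\ref{form}),
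\begin{equation}\label{shell}
\|W(H_\kappa+H_{\cal K}-E-w)^{-1}W\|\le3K,\qquad
\|W^{-1}gV_{\cal K}W^{-1}\|\le{\rm const}\,\sqrt{\kappa^3/\gamma'} .
\end{equation}
There is thus a constant $c_0>0$, depending only on $C$ and $g_1$, such that $K^2\kappa^3/\gamma'\le c_0$ bounds the new resolvent by $6K/|w|$. Under this condition $H_{\kappa'}$ has the property ${\cal P}(\gamma',12K)$ on the same $\Omega$.

Set $\kappa_{j+1}=\kappa_j^2$. Choose $\kappa_0\le c/2$ so small that $2\cdot144^{j+1}\kappa_j\le c_0$ for all $j\ge0$; this fixes $\Omega$. By induction $H_{\kappa_j}$ has the property ${\cal P}(\kappa_j,12^{j+1})$ for $j\ge1$. One further step reaches any $\kappa\in[\kappa_{j+1},\kappa_j]$. Since $2^j\le\ln\kappa/\ln\kappa_0$, every $H_\kappa$ with small $\kappa$ has the property
\begin{equation}\label{K}
{\cal P}(\kappa/2,K),\qquad K=O(|\ln\kappa|^4).
\end{equation}

\subsection{Non-zero quark masses}

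Take $\kappa=x^{2/5}$ and $|w|=m_\pi/8$. Let $H_<$ be the free energy of the modes $k<\kappa$ with their true masses, and $H_>$ the free massless energy of the modes $k\ge\kappa$. Write
\begin{equation}
H-E-w=T+gV_<+U,\qquad T=H_\kappa+H_<-E-w .
\end{equation}
Here $V_<$ couples the modes $k<\kappa$. The remainder $U$ consists of $g^2\delta$ and the mass dependence of $\omega_a$ and $v_a$ for $k\ge\kappa$. The relative changes of $\omega_a$ and $v_a$ are $O(x^2/\kappa^2)$. As a form, $U$ is therefore bounded by $O(x^{6/5})(1+H_>)$.

With $W_0^2=H_<+|w|$ and $W^2=W_0^2+|w|H_>$ we obtain, using (\ref{form}) for $V_<$,
\begin{equation}\label{small}
\|W^{-1}UW^{-1}\|=O(x^{1/5}),\qquad \|W^{-1}V_<W^{-1}\|=O(x^{1/10}).
\end{equation}

The spectrum of $H_<$ lies in $\{0\}\cup[m_\pi,\infty)$, so $\|W_0T^{-1}W_0\|\le3K$ as in (\ref{shell}). To replace $W_0$ by $W$, note that (\ref{form}) implies $H_>\le2\,{\rm Re}\,T+{\rm const}$. Thus
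\begin{equation}
\|Wu\|^2\le2|w|\,|\langle u|T|u\rangle|+{\rm const}\,\|W_0u\|^2 .
\end{equation}
Inserting $u=T^{-1}W_0\chi$ gives $\|WT^{-1}W_0\|=O(K)$. The same argument for $T^\dagger$ gives $\|W_0T^{-1}W\|=O(K)$. Inserting $u=T^{-1}W\chi$ then gives $\|WT^{-1}W\|=O(K)$.

By (\ref{K}) and (\ref{small}), the Neumann series in $gV_<+U$ converges on the circle $|w|=m_\pi/8$ for all small $x$, uniformly in $g\in\Omega$. The enclosed spectral subspace has dimension sixteen and depends holomorphically on $g$. Spin, isospin and hypercharge are conserved, so it contains each of $N,\Lambda,\Sigma,\Xi$ exactly once. This gives four eigenvalues $M_B$, holomorphic on $\Omega$. For real $g$ they are the lowest ones, because no spectrum crosses $E-m_\pi/8$ while the perturbation is switched on.

Each $M_B$ is a simple eigenvalue in its symmetry sector, and $H$ depends analytically on the positive quark masses. Hence $M_B$ is jointly analytic in these masses and $g$. The branches constructed at neighboring masses are the same, since they agree near $g=0$. This proves the statement, including the part on the $\sigma$ terms.

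\section{Sum over all loops}

We now prove Theorem~2. The idea is borrowed from the Hartogs--Siciak theory of separately holomorphic functions \cite{Si}: analyticity in $x$ for a sufficiently large set of couplings carries over to couplings near zero. Two classical results are used.

The first is Bernstein's theorem \cite{Tr}. Let ${\cal E}_\varrho$ be the ellipse with foci $\pm1$ and sum of semi-axes $\varrho>1$. A function holomorphic and bounded by $A$ inside ${\cal E}_\varrho$ has Chebyshev coefficients $|a_j|\le2A\varrho^{-j}$. Conversely, a continuous function on $[-1,1]$ with $a_j=O(\varrho^{-j})$ extends holomorphically to the interior of ${\cal E}_\varrho$.

The second is the two-constants theorem \cite{Ra}. Let ${\cal S}$ and $\Gamma$ be compact subsets of a bounded domain $\Omega$, with ${\cal S}$ of positive capacity. Then there is $d>0$ such that every holomorphic function with $|u|\le1$ on $\Omega$ satisfies $\sup_\Gamma|u|\le(\sup_{\cal S}|u|)^d$.

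Let $Q(x,g)$ be one of the quantities in Theorem~2, and $Q_L(x)$ its $L$-loop term. Fix $g_1<g_*$ and shrink $\Omega$ slightly, so that $Q$ is bounded for $g\in\Omega$ and $x$ in any compact part of $(0,\bar x)$. For large $\tau$ define
\begin{equation}
a_j(\tau,g)=\frac2\pi\int_0^\pi d\varphi\;Q(e^{-\tau+\cos\varphi},g)\cos j\varphi .
\end{equation}
For fixed $\tau$ these functions are holomorphic on $\Omega$ and bounded uniformly in $j$.

Suppose that at some $g\in[0,g_1]$ the function $Q$ is the sum of a convergent chiral series on an interval $(0,x_0)$. On the disc $|z+\tau|\le\tau/2$, with $z=\ln x$, we have $|x|\le e^{-\tau/2}$ and $|z|\le3\tau/2$. For all large $\tau$, (\ref{baire}) bounds the $N$th term there by $c_12^{-N}$. So $Q(e^z,g)$ extends to these discs with a common bound. By Bernstein's theorem, $g$ belongs for some large integer $A$ to the compact set
\begin{equation}
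{\cal S}_A=\big\{g\in[0,g_1]:\ |a_j(\tau,g)|\le2A\,(\tau/2)^{-j}\ \text{ for all }j\ge0,\ \tau\ge A\big\}.
\end{equation}

Assume that some ${\cal S}_A$ has positive capacity. Let $\Gamma$ be the boundary of a closed disc $|g|\le r$ in $\Omega$. The two-constants theorem gives
\begin{equation}
|a_j(\tau,g)|\le c(\tau)\,(\tau/2)^{-jd}\qquad\text{for }|g|=r,\ \tau\ge A,
\end{equation}
where $c(\tau)$ is independent of $j$, and $d$ is independent of both $j$ and $\tau$. By Cauchy's estimate the Chebyshev coefficients of $Q_L$ are at most $c(\tau)r^{-2L}(\tau/2)^{-jd}$. Hence $Q_L(e^z)$ is holomorphic inside the ellipse
\begin{equation}
-\tau+{\cal E}_\varrho,\qquad \varrho=(\tau/2)^d,
\end{equation}
for every $\tau\ge A$ and every $L$. The ellipse does not depend on $L$.

Now choose $\tau=-\ln x_L$. Since $x_L\to0$, we have $\tau\ge A$ and $\varrho>11$ for large $L$. The minor semi-axis then exceeds $5>3\pi/2$. The ellipse therefore contains the whole segment $z=\ln x_L+i\theta$, $0\le\theta\le\theta_*$, in contradiction with Theorem~1.

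All ${\cal S}_A$ thus have capacity zero. Let ${\cal N}$ be their union over $A$, over a sequence $g_1\uparrow g_*$, and over the finitely many $Q$. A countable union of compact sets of capacity zero has capacity zero, and Theorem~2 follows.

\section{Summary}

A long distance cutoff makes the first loop correction small, but it does not make the chiral expansion convergent. At $L$ loops the radius of convergence in the meson masses is at most of order $\Lambda/L$. With the decuplet it is at most of order $\Delta/L$, for every regulator in the class considered. After all loops of the static theory are summed, no interval of convergence to the masses remains, for all $g<g_*$ outside a set of capacity zero.

Theorem~2 concerns the Hamiltonian (\ref{H}). For the non-linear chiral Lagrangian we have proved only the bound at each loop order, and no theorem about QCD itself is claimed. The method does not decide whether one specified coupling is exceptional, nor does it distinguish divergence of the series from convergence to a wrong sum.

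The obstruction is tied to the chiral limit as the point of expansion. By Section~4.1 every $E_L$ is holomorphic for ${\rm Re}\,m_a^2>0$, since all energies then have positive real part. With $\bar m^2=(2m_K^2+m_\pi^2)/3$ one has $|m_a^2-\bar m^2|\le\bar m^2-m_\pi^2<\bar m^2$ for all mesons. The expansion in $m_s-\hat m$ at fixed average quark mass, as used in \cite{QCDSF}, therefore converges at the physical point at every loop order. This favors leaving the loop functions unexpanded, or expanding them about the flavor symmetric point.

\end{document}
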